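\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\ph{\varphi}
\def\eps{\varepsilon}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fe{\mathfrak{e}}
\def\hp{\widehat{\psi}}
\def\one{\mathbf{1}}
\def\wt{\widetilde}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{Optimal Berry-Esseen Theorem for Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
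\maketitle

\begin{abstract}
For the ground state of a Bose gas on the unit torus in the Gross-Pitaevskii regime, we prove a Berry-Esseen theorem and a multivariate central limit theorem for one-particle observables, both with the optimal rate $N^{-1/2}$. The interaction can be any repulsive radial potential of finite range, including hard spheres.
\end{abstract}

\section{Introduction}

Let $\Lambda=\bR^3/\bZ^3$. We study $N$ bosons on $\Lambda$ in the Gross-Pitaevskii regime, with Hamiltonian
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N-\Delta_{j}+\sum_{i<j}^N V_N(x_i-x_j),\qquad V_N(x)=N^2V(Nx).
\end{equation}
The potential $V\geq0$ may take the value $+\infty$. We understand \eqref{eq:HN} as a quadratic form on the $H^1$ functions of finite potential energy in the permutation symmetric space $L^2_s(\Lambda^N)$. We write $\fa$ for the scattering length of $V$, and $\ph_k(x)=e^{ik\cdot x}$ for $k\in2\pi\bZ^3$. A normalized ground state $\psi_N$ is known to condense in the mode $\ph_0$; see \cite{LS,LSSY}, and \cite{BBCS2} for the optimal rate when $V\in L^3(\bR^3)$.

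Our subject is the distribution in $\psi_N$ of
\begin{equation}\label{eq:cO}
\cO=\frac1{\sqrt N}\sum_{j=1}^N O^{(j)},
\end{equation}
where $O$ is self-adjoint on $L^2(\Lambda)$ and $O^{(j)}$ acts on the $j$-th particle. After subtracting a constant, we may assume that $O$ is \emph{centred}, meaning that $\langle\ph_0,O\ph_0\rangle=0$. Let $\mu$ be the Fourier multiplier on $\{\ph_0\}^\perp$ with symbol
\[
\mu_k=\frac14\log\Big(\frac{k^2}{k^2+16\pi\fa}\Big),\qquad k\in\Lambda_+^*=2\pi\bZ^3\setminus\{0\},
\]
and put
\begin{equation}\label{eq:nu}
\nu_O=\cosh(\mu)\,O\ph_0+\sinh(\mu)\,\overline{O\ph_0}=e^{\mu}\Re (O\ph_0)+ie^{-\mu}\Im (O\ph_0).
\end{equation}
The norms $\|\nu_O\|$ and $\|O\ph_0\|$ are comparable, since $\mu$ is bounded.

For $V\in L^3(\bR^3)$ and bounded $O$, Rademacher and Schlein \cite{RS} showed that $\cO$ is asymptotically Gaussian with variance $\|\nu_O\|^2$. Their multivariate theorem has an error $N^{-1/4}$ for smooth test functions, inherited from the norm approximation of $\psi_N$ in \cite{BBCS}. For the probability of a bounded interval they state an error $N^{-1/8}$, with a constant depending on the interval. Central limit theorems for the time evolution are proved in \cite{BKS,BSS,R,COS}. For the ground state in the less singular mean-field regime, Bo{\ss}mann and Petrat \cite{BP} obtained an Edgeworth expansion for smooth test functions, and deduced an error $N^{-\gamma}$, for every $\gamma<1/6$, for probabilities of intervals.

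For independent random variables the error is of order $N^{-1/2}$, uniformly over all intervals. Our main theorem gives the same rate for $\psi_N$, with no integrability assumption on $V$. To our knowledge, for hard spheres even the convergence to a Gaussian is new.

\begin{theorem}\label{thm:main}
Let $V:\bR^3\to[0,\infty]$ be measurable, radial, compactly supported and not almost everywhere zero. There are constants $C,N_0$, depending only on $V$, such that for $N\geq N_0$ the ground state $\psi_N$ of \eqref{eq:HN} is unique up to a phase and has the following properties.

\smallskip
(i) Let $O$ be a centred self-adjoint operator whose domain contains all $\ph_k$, and assume that $\sigma=\|\nu_O\|>0$. With $\Phi$ the standard normal distribution function,
\begin{equation}\label{eq:BE}
\sup_{x\in\bR}\big|\bP_{\psi_N}(\cO\leq\sigma x)-\Phi(x)\big|\leq\frac C{\sqrt N}\left(\frac{\langle\ph_0,|O|^3\ph_0\rangle}{\sigma^3}+\frac{\sup_k\|O\ph_k\|}{\sigma}\right).
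\end{equation}

(ii) Let $O_1,\dots,O_d$ be centred, bounded and self-adjoint, and define $\cO_1,\dots,\cO_d$ as in \eqref{eq:cO}. Set $\Sigma_{ij}=\Sigma_{ji}=\langle\nu_{O_i},\nu_{O_j}\rangle$ for $i\leq j$. For all $s\in\bR^d$, with $z=\sum_j|s_j|\|O_j\|$,
\begin{equation}\label{eq:multi}
\Big|\big\langle\psi_N,e^{is_1\cO_1}\cdots e^{is_d\cO_d}\psi_N\big\rangle-e^{-\frac12\sum_{i,j}\Sigma_{ij}s_is_j}\Big|\leq\frac{C(z+z^3)}{\sqrt N}.
\end{equation}
\end{theorem}

The next statements follow directly from \eqref{eq:BE} and, by integration over $s$, from \eqref{eq:multi}.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:main}, the left side of \eqref{eq:BE} is at most
\begin{equation}\label{eq:cor}
\frac{C\|O\|}{\sigma\sqrt N}\quad\text{if $O$ is bounded},\qquad
\frac{C\|O\|_3^3}{\sigma^3\sqrt N}\quad\text{if $O$ is multiplication by a function in $L^3(\Lambda)$}.
\end{equation}
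Moreover, if $g_j(x)=\int\widehat g_j(t)e^{itx}dt$, then
\begin{equation}\label{eq:test}
\begin{split}
\Big|\bE_{\psi_N}\big[g_1(\cO_1)\cdots g_d(\cO_d)\big]-\int_{\bR^d} e^{-\frac12\sum_{i,j}\Sigma_{ij}s_is_j}&\prod_{j=1}^d\widehat g_j(s_j)\,ds\Big|\\
&\leq\frac{C_d}{\sqrt N}\prod_{j=1}^d\int|\widehat g_j(t)|\,(1+|t|^3\|O_j\|^3)\,dt .
\end{split}
\end{equation}
\end{corollary}

{\it Remark:} Eq.~\eqref{eq:test} is the main theorem of \cite{RS}, written in Fourier variables, with $N^{-1/2}$ in place of $N^{-1/4}$ and three moments of $\widehat g_j$ in place of four. The second bound in \eqref{eq:cor} has exactly the form of the classical Berry-Esseen inequality.

{\it Remark:} The rate $N^{-1/2}$ cannot be improved, either in \eqref{eq:cor} or in \eqref{eq:test}. We show this in Appendix \ref{app}.

{\it Remark:} We do not approximate $\psi_N$ in norm. After the energy estimates of Section \ref{sec:energy}, we deduce from the Schr\"odinger equation that Bogoliubov's annihilation operators almost annihilate $\psi_N$ (Proposition \ref{prop:ann}). This relation serves as the integration by parts formula in Stein's method; see \cite{CGS} for that method and for its combination with concentration inequalities. Only the first moment of the number of excitations is needed.

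\section{Energy estimates}\label{sec:energy}

Fix $R$ such that $V(x)=0$ for $|x|>R$. We first work with bounded potentials, and remove this restriction at the end of Section \ref{sec:ann}. Up to and including Lemma \ref{lm:square}, $V$ is bounded and constants depend only on $R$ and on the parameters shown as subscripts. Throughout, $N$ is large and $N-3\leq n\leq N$.

Let $H_n$ be the Hamiltonian of $n$ particles with the same interaction $V_N$, let $E_n$ be its ground state energy, and set $K_n=H_n-E_n$. The ground state on the full space $L^2(\Lambda^n)$ is unique, positive, symmetric and translation invariant. In particular, $K_n\geq0$ without any symmetry restriction. We put $p=|\ph_0\rangle\langle\ph_0|$, $q=1-p$, and write $p_j,q_j$ for their action on particle $j$. With $\cN_+=\sum_jq_j$, define
\[
\|\xi\|_{\cN}=\|(\cN_++1)^{1/2}\xi\|,\qquad\|\xi\|_K=\|(K_n+1)^{1/2}\xi\|.
\]
We abbreviate $\fg=8\pi\fa$, $V_{ij}=V_N(x_i-x_j)$, and $u_{ij}=u(x_i-x_j)$ for other functions $u$.

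Let $f_0$ solve $(-2\Delta+V)f_0=0$ on $\bR^3$ with $f_0\to1$ at infinity. It is positive and radial, equals $1-\fa/|x|$ for $|x|\geq R$, and satisfies $8\pi r^2f_0'(r)=\int_{|x|<r}Vf_0\leq\fg$. Take a smooth radial cutoff $0\leq\chi\leq1$, equal to one for $|x|\leq1/2$ and to zero for $|x|\geq1$. For $N^{-1/3}\leq\ell\leq1/4$, define on $\Lambda$
\[
w(x)=\chi(x/\ell)(1-f_0(Nx)),\quad f=1-w,\quad U=(-2\Delta+V_N)f,\quad\wt U=2|\nabla f|^2+V_Nf^2 .
\]
The functions $w,U,\wt U$ are supported in $|x|\leq\ell$, and
\begin{equation}\label{eq:scat}
\begin{gathered}
0\leq w\leq\frac{\fa}{N|x|},\qquad|\nabla w|\leq\frac C{N|x|^2},\qquad|U|\leq\frac C{N\ell^3}\one(|x|\geq\ell/2),\\
\int U=\int V_Nf=\frac\fg N,\qquad\int\wt U=\int fU=\frac\fg N+O\Big(\frac1{\ell N^{2}}\Big).
\end{gathered}
\end{equation}

\begin{lemma}\label{lm:count}
Let $\xi,\xi'\in L^2_s(\Lambda^n)$, and let $Y$ be a bounded operator on the first $j\leq3$ particles.

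(a) Let each of $Q,Q'$ be a product containing one of $p_i,q_i$ for every $i\leq j$. If together they contain at least two factors $q_i$, then
\[
|\langle\xi,QYQ'\xi'\rangle|\leq CN^{-1}\|Y\|\,\|\xi\|_\cN\|\xi'\|_\cN .
\]
If they contain at least three, and $\xi,\xi'$ lie in the range of $\one(\cN_+\leq\eps N)$, the bound gains a factor $\sqrt\eps$.

(b) If $Y$ commutes with translations, then $|\langle\xi,Y\xi\rangle-\langle1,Y1\rangle\|\xi\|^2|\leq CN^{-1}\|Y\|\|\xi\|_\cN^2$.

(c) If $G=q_1G\in L^2(\Lambda^n)$, then $|\langle G,\xi\rangle|\leq n^{-1/2}\|\cN_+^{1/2}G\|\|\xi\|$.
\end{lemma}

\begin{proof}
If $\cN_+\xi=t\xi$, symmetry gives $\|q_1\cdots q_r\xi\|\leq(t/n)^{r/2}\|\xi\|$. The operator $QYQ'$ shifts $\cN_+$ by a fixed integer. Decomposing into eigenspaces of $\cN_+$ and using Cauchy-Schwarz gives (a) and (c). For (b), insert $1=p_i+q_i$ on both sides of $Y$. Terms with exactly one $q_i$ vanish by momentum conservation, and $\|(1-p_1\cdots p_j)\xi\|^2\leq jn^{-1}\|\xi\|^2_\cN$.
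\end{proof}

The upper bound on the energy uses a Jastrow trial state; compare \cite{BCOPS} for hard spheres.

\begin{lemma}\label{lm:upper}
We have $E_n\leq\fg N/2+C$.
\end{lemma}

\begin{proof}
Set $u=1-f^2$, and fix $\ell$ so small that $N\|u\|_1\leq1/10$. For $t\leq N$, let $\bP_t$ be the probability measure on $\Lambda^t$ proportional to $\prod_{i<j}f_{ij}^2$. The conditional density of one point given the others is at most $10/9$. Moving one of the other points changes conditional probabilities by at most $3\|u\|_1$. Hence the row sums of Dobrushin's interdependence matrix are less than $1/2$. Under this condition, \cite[Theorem 2.1]{W} gives $\operatorname{Var}G\leq2\sum_i\bE_t\operatorname{Var}_iG$ for every $G\in L^2(\bP_t)$, where $\operatorname{Var}_i$ is the conditional variance in $x_i$.

For $G_x=\prod_{i\leq t}(1-u(x-x_i))\in[0,1]$, we find $\operatorname{Var}G_x\leq CN\|u\|_2^2\leq C/N$. The mean of $G_x$ is at least $9/10$ and does not depend on $x$. Taking $t=n-2$ and $t=n-3$, we conclude that the two- and three-point marginals of $\bP_n$ are
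\[
(1+O(N^{-1}))f_{12}^2\qquad\text{and}\qquad(1+O(N^{-1}))f_{12}^2f_{13}^2f_{23}^2,
\]
uniformly in the positions. The trial state $\prod_{i<j}f_{ij}$ therefore gives
\[
E_n\leq\binom n2\Big(1+\frac CN\Big)\int\wt U+n(n-1)(n-2)\int(f\nabla f)_{12}\cdot(f\nabla f)_{13}\,\big(1-u_{23}+O(N^{-1})\big).
\]
The last integral is $O(N^{-3})$ by \eqref{eq:scat}, because $\int f\nabla f=0$ and $|x|^{-2}|y|^{-2}|x-y|^{-1}$ is locally integrable on $\bR^6$.
\end{proof}

For the lower bound we complete squares, in the spirit of \cite{BFS,NNRT,BBCO}. For $M\geq0$, let $\Pi$ project $L^2(\Lambda^2)$ onto the span of the functions $\ph_k(x_1)+\ph_k(x_2)$ with $|k|\leq M$. For symmetric $\xi$, set
\begin{equation}\label{eq:S}
D_i=\nabla_i+\sum_{j\neq i}(\nabla w)_{ij}\Pi_{ij},\qquad
\cS(\xi)=n\|D_1\xi\|^2+\binom n2\big\|V_{12}^{1/2}(1-f_{12}\Pi_{12})\xi\big\|^2 .
\end{equation}
Unless stated otherwise, from now on $\ell=1/4$ and $M=0$, so that $\Pi_{ij}=p_ip_j$.

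\begin{lemma}\label{lm:square}
For normalized symmetric $\xi$, we have
\begin{equation}\label{eq:sq1}
\cS(\xi)\leq\langle\xi,H_n\xi\rangle-\fg N/2+C\|\xi\|_\cN^2 .
\end{equation}
There is $\eps>0$, depending only on $R$, such that
\begin{equation}\label{eq:sq2}
\langle\xi,H_n\xi\rangle\geq\fg N/2+\langle\xi,\cN_+\xi\rangle-C\qquad\text{if }\xi=\one(\cN_+\leq\eps N)\xi .
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ and $\ell$ be arbitrary but independent of $N$. Expand the squares in \eqref{eq:S}. In the kinetic cross term, replace $\nabla_1$ by $(\nabla_1-\nabla_2)/2$ using symmetry, and integrate by parts. This gives
\begin{equation}\label{eq:id}
\langle\xi,H_n\xi\rangle=\cS(\xi)+\binom n2\langle\xi,(X+Z+Z^*)\xi\rangle-n(n-1)(n-2)\langle\xi,Y\xi\rangle,
\end{equation}
where, with $\Pi=\Pi_{12}$,
\begin{gather*}
X=\Pi(2U-\wt U)_{12}\Pi+q_1q_2U_{12}\Pi+\Pi U_{12}q_1q_2,\\
Z=(\nabla w)_{12}\cdot(\nabla_1-\nabla_2)\Pi,\qquad Y=\Pi_{12}(\nabla w)_{12}\cdot(\nabla w)_{13}\Pi_{13}.
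\end{gather*}
Functions $F$ in the range of $\Pi$ satisfy $|F|\leq C_M\|F\|$ and $|(\nabla_1-\nabla_2)F|\leq C_M|x_1-x_2|\|F\|$. Hence $\|Z\|\leq C_M\ell^{1/2}/N$ and $\|Y\|\leq C_M\|\nabla w\|_1^2\leq C_M\ell^2/N^2$. Both operators commute with translations and have zero expectation in the constant function. By Lemma \ref{lm:count}(b), they contribute at most $C_M\ell^{1/2}\|\xi\|_\cN^2$ in absolute value to \eqref{eq:id}. Since $\|X\|\leq C_{M,\ell}/N$ and $\langle1,X1\rangle=\fg/N+O_\ell(N^{-2})$, the same lemma proves \eqref{eq:sq1}.

Now let $\xi$ be as in \eqref{eq:sq2}, and put $n_k=\|a_k\xi\|^2$, where $a_k$ annihilates a particle in the mode $\ph_k$. For $0<|k|\leq M$, the function $\ph_k(x_1)+\ph_k(x_2)$ is an eigenvector of $\Pi(2U-\wt U)_{12}\Pi$ with eigenvalue $2\fg/N+O_M(\ell^2/N)+O_\ell(N^{-2})$. The first term of $X$ therefore contributes at least
\[
\frac{\fg N}2-\fg\sum_{k\neq0}n_k+2\fg\sum_{0<|k|\leq M}n_k-C_M(\ell^2+\eps)\|\xi\|^2_\cN-C_{M,\ell}.
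\]
In the other two terms, we can replace $\Pi$ by $p_1p_2$ at the cost $C_{\ell}\sqrt\eps\|\xi\|^2_\cN$, by Lemma \ref{lm:count}(a). Using $\|a_{-k}^*\xi\|\leq\|a_{-k}\xi\|+1$, what remains is
\[
\Re\sum_{k\neq0}\widehat U(k)\langle\xi,a_k^*a_{-k}^*a_0a_0\xi\rangle\geq-\sum_{k\neq0}\big(N|\widehat U(k)|+1\big)n_k-N^2\|U\|_2^2 .
\]
Here $N|\widehat U(k)|\leq C_0$ for all $k$, with $C_0\geq\fg$ independent of $\ell$, and $N|\widehat U(k)|\leq\fg+C_M\ell^2$ for $|k|\leq M$.

To bound $\cS(\xi)$ from below, let $A=\min(\sqrt{-\Delta},M)$ and $T=A\Delta^{-1}\operatorname{div}$. Then $\|T\|\leq1$ and $T\nabla=A$, so
\[
\cS(\xi)\geq n\|T_1D_1\xi\|^2\geq n\|A_1\xi\|^2+2n(n-1)\Re\langle\xi,A_1T_1(\nabla w)_{12}\Pi\xi\rangle .
\]
Since $(\nabla w)_{12}=[\nabla_1,w_{12}]$, the last operator has norm at most $C_M\|w\|_2\leq C_M\ell^{1/2}/N$. Its expectation in the constant function vanishes, so Lemma \ref{lm:count}(b) applies again. Altogether,
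\[
\langle\xi,H_n\xi\rangle\geq\frac{\fg N}2+\sum_{0<|k|\leq M}k^2n_k+(M^2-2C_0)\sum_{|k|>M}n_k-\big(1+C_M\ell^{1/2}+C_{M,\ell}\sqrt\eps\big)\|\xi\|_\cN^2-C_{M,\ell}.
\]
We obtain \eqref{eq:sq2} by choosing $M^2=2C_0+3$, then $\ell$ small, and then $\eps$ small.
\end{proof}

To remove the restriction on $\cN_+$, we combine localization in the number of excitations, as in \cite{BBCS2}, with a truncation of the potential similar to that of \cite{FS}.

\begin{proposition}\label{prop:energy}
Let $V$ be as in Theorem \ref{thm:main}. There are $\lambda_0,C,N_0>0$ such that, for all $\lambda\geq\lambda_0$ and $N\geq N_0$, the system with potential $V^\lambda=\min(V,\lambda)$ satisfies
\begin{equation}\label{eq:coer}
|E_n-\fg N/2|\leq C,\qquad\|\xi\|_\cN^2+\cS(\xi)\leq C\|\xi\|_K^2
\end{equation}
for all symmetric $\xi$. Here $\fg$, $f$ and $\cS$ also refer to $V^\lambda$.
\end{proposition}

\begin{proof}
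We write $H_n^v$ and $\fa(v)$ to indicate the potential, and recall two results from \cite[Lemmas 5.2 and 4.1]{LSSY}. First, for a fixed non-negative radial $v$ of finite range and all normalized symmetric $\xi$,
\[
n^{-1}\langle\xi,H_n^v\xi\rangle\geq(1-o(1))\Big(4\pi\fa(v)+\int dx_2\dots dx_n\int_{\Omega}dx_1\,|\nabla_1\xi|^2\Big),
\]
where $\Omega\subset\Lambda$ depends on $x_2,\dots,x_n$ and $|\Lambda\setminus\Omega|=o(1)$ uniformly. Second, with a universal constant $C_P$, every $u\in H^1(\Lambda)$ and every measurable $\Omega$ satisfy
\[
\|qu\|^2\leq C_P\Big(\int_\Omega|\nabla u|^2+|\Lambda\setminus\Omega|^{2/3}\int_\Lambda|\nabla u|^2\Big).
\]
Together they give $H_n^v\geq4\pi\fa(v)N+\cN_+/C_P-o(N)$. By the variational characterization of the scattering length, $\fa(V^\lambda)\uparrow\fa(V)$. Choose $\lambda_0>0$ with $4\pi(\fa(V)-\fa(V^{\lambda_0}))\leq\eps/(8C_P)$. Then, for large $N$ and every $v\geq V^{\lambda_0}$,
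\begin{equation}\label{eq:far}
H_n^v\geq\fg N/2+\cN_+/(2C_P)\qquad\text{on the range of }\one(\cN_+\geq\eps N/2).
\end{equation}

Next, we construct $v$ such that
\begin{equation}\label{eq:v}
V^{\lambda_0}\leq v\leq V^\lambda,\qquad\|v\|_1\leq CN,\qquad\fa(v)\geq\fa(V^\lambda)-C/N .
\end{equation}
If $\|V^\lambda\|_1\leq N$, take $v=V^\lambda$. Otherwise, choose $r$ so that $v_1=V^\lambda\one(|x|>r)$ has integral $N$. The scattering solution $f_1$ of $v_1$ takes its minimal value on the whole ball $|x|\leq r$. This value is at most $\fg/N$, since $\int v_1f_1\leq\fg$. By Green's identity,
\[
8\pi(\fa(V^\lambda)-\fa(v_1))=\int_{|x|\leq r}V^\lambda f_0f_1\leq\fg^2/N .
\]
Thus $v=\max(v_1,V^{\lambda_0})$ satisfies \eqref{eq:v}.

Let $\chi_1^2+\chi_2^2=1$ be smooth functions of $\cN_+/(\eps N)$, supported in $\cN_+\leq\eps N$ and $\cN_+\geq\eps N/2$ respectively. Then $H_n^v=\sum_i\chi_iH_n^v\chi_i+\frac12\sum_i[\chi_i,[\chi_i,H_n^v]]$. The kinetic energy commutes with $\cN_+$, while the interaction is non-negative and changes $\cN_+$ by at most two. By Cauchy-Schwarz, the expectation of the double commutators is bounded in absolute value by
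\[
C\sum_{t}\|v_{12}^{1/2}\one(\cN_+=t)\xi\|^2=C\sum_{j=0}^2\|v_{12}^{1/2}\one(q_1+q_2=j)\xi\|^2\leq C\langle\xi,(N^{-2}H_n^v+1)\xi\rangle .
\]
Here $v_{12}$ is the rescaled potential, and we used $\|v_{12}^{1/2}p_1\|^2=\|v\|_1/N\leq C$. Apply \eqref{eq:sq2}, for the potential $v$, on the range of $\chi_1$, and \eqref{eq:far} on the range of $\chi_2$. We obtain
\[
H_n\geq H_n^v\geq\fg N/2+C^{-1}\cN_+-C .
\]
Lemma \ref{lm:upper} and \eqref{eq:sq1} now imply \eqref{eq:coer}.
\end{proof}

Dropping the interactions of the first $j$ particles, we also get
\begin{equation}\label{eq:remove}
-\Delta_1-\dots-\Delta_j+K_{n-j}\leq K_n+C\qquad(n-j\geq N-3),
\end{equation}
where $K_{n-j}$ acts on the remaining particles.

\section{Annihilation of the ground state}\label{sec:ann}

We write $\psi=\psi_N$ and introduce the partial Fourier coefficients
\[
\hp_k=\int e^{-ik\cdot x_1}\psi\,dx_1,\qquad\hp_{k,0}=\int\hp_k\,dx_2,\qquad\Xi=\hp_{0,0}.
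\]
For $k\in\Lambda_+^*$, let
\[
\rho_k=\frac1{N-1}\sum_{j=2}^Ne^{-ik\cdot x_j},\qquad c_k=\frac{e^{-2\mu_k}-1}2 .
\]
Then $2k^2c_k(1+c_k)=\fg$, and in particular $0<c_k\leq C/k^2$. This section proves the following estimate.

\begin{proposition}\label{prop:ann}
Let $V$ be as in Theorem \ref{thm:main}. For large $N$, the ground state $\psi$ is unique up to a phase and translation invariant. It satisfies $\|\psi\|_\cN\leq C$ and
\begin{equation}\label{eq:ann}
\sup_{k\in\Lambda^*_+}\big\|\hp_k+c_k\rho_k\hp_0\big\|\leq\frac CN .
\end{equation}
\end{proposition}

Until Step 7 of the proof, we replace $V$ by $V^\lambda$, $\lambda\geq\lambda_0$, without changing the notation. All constants are independent of $\lambda$, $N$ and $k$. The functions $\psi$ and $f$ are then strictly positive and belong to $W^{2,r}$ for every $r<\infty$, which justifies the computations below. By \eqref{eq:coer},
\begin{equation}\label{eq:apriori}
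\|\hp_k\|\leq\|q_1\psi\|\leq CN^{-1/2}\quad(k\neq0),\qquad\cS(\psi)\leq C,\qquad0\leq\fe_j:=E_N-E_{N-j}\leq C\quad(j\leq3).
\end{equation}
With $\fh=-\Delta_1-\Delta_2+V_{12}$ and $\cW=\sum_{j\geq3}(V_{1j}+V_{2j})$, the eigenvalue equation reads
\begin{equation}\label{eq:two}
(\fh+K_{N-2})\psi=(\fe_2-\cW)\psi .
\end{equation}
We need two lemmas on $\psi$ near collisions. The first uses the Schr\"odinger inequality of \cite{HO}.

\begin{lemma}\label{lm:point}
For $j=2,3$, the function $\varrho_j(x_1,\dots,x_j)=\|\psi(x_1,\dots,x_j,\cdot)\|$ satisfies $\varrho_j\leq Cf_{12}$. For the ground state of $H_{N-1}$, the corresponding function $\varrho_2$ is bounded by $C$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the Laplacian on $\Lambda^j$. The Feynman-Kac formula gives $\psi\leq e^{E_N}(e^\Delta\otimes e^{-H_{N-j}})\psi$ pointwise. Taking the norm in the last $N-j$ variables, we find
\begin{equation}\label{eq:FK}
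\varrho_j\leq e^{\fe_j}e^\Delta\varrho_j\leq C\|\varrho_j\|_2=C .
\end{equation}
The same argument applies to $H_{N-1}$. This proves the claim for $|x_1-x_2|\geq2R/N$, where $f_{12}\geq1/2$.

Since $|\nabla\varrho_j|\leq\|\nabla_{x_1,\dots,x_j}\psi(x_1,\dots,x_j,\cdot)\|$ and $K_{N-j}\geq0$, the eigenvalue equation implies $(-\Delta+V_{12}-\fe_j)\varrho_j\leq0$. On the tube $|x_1-x_2|<2R/N$, put $b=f_{12}\,(2-N^2|x_1-x_2|^2/(4R^2))$. There $\fh f_{12}=0$ and $f$ is radially non-decreasing, so
\[
(-\Delta+V_{12})b\geq3N^2R^{-2}f_{12}\geq\fe_jb .
\]
The Dirichlet Laplacian of the tube is at least $N^2/C>\fe_j$, so the maximum principle holds. Since $\varrho_j\leq Cb$ on the boundary, the same inequality holds inside.
\end{proof}

\begin{lemma}\label{lm:contact}
Let $\zeta=\psi-f_{12}p_1p_2\psi$ and $m=NV_Nf$. For every function $F$ on $\Lambda^N$,
\begin{equation}\label{eq:contact}
N\int|F|\,V_{12}|\zeta|\leq CN^{-1/2}\|m_{12}^{1/2}F\| .
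\end{equation}
More precisely, $\int(V_{12}/f_{12})|\zeta|^2\leq CN^{-2}$.
\end{lemma}

\begin{proof}
By Cauchy-Schwarz, it is enough to prove the last statement. Let $\one_{ij}=\one(|x_i-x_j|\leq3R/N)$. Fix a smooth cutoff $0\leq\theta\leq1$ on the scale $1/N$, equal to one for $|x|\leq2R/N$ and to zero for $|x|\geq3R/N$. We first show that
\begin{equation}\label{eq:local}
\|\one_{12}\zeta\|\leq CN^{-2}.
\end{equation}
From $\|\nabla w\|_2^2\leq C/N$ and $\varrho_2\leq C$, we get
\begin{equation}\label{eq:ww}
\|\one_{12}(\nabla w)_{13}p_1p_3\psi\|\leq CN^{-2},\qquad\|\one_{12}\one_{13}(\nabla w)_{14}p_1p_4\psi\|\leq CN^{-7/2}.
\end{equation}
Let $\Theta=\theta((x_1-x_2)/2)\,\theta((x_1-x_3)/2)$. By \eqref{eq:remove} and $\varrho_3\leq C$,
\[
\|\one_{12}\one_{13}\nabla_1\psi\|^2\leq\langle\Theta\psi,(K_N+C)\Theta\psi\rangle=\|\psi\nabla\Theta\|^2+C\|\Theta\psi\|^2\leq CN^{-4}.
\]
Together with \eqref{eq:ww}, this gives $\|\one_{12}\one_{13}D_1\psi\|\leq CN^{-2}$. The integer $t=\sum_{j\geq2}\one_{1j}$ satisfies $t\leq1+t(t-1)$. By symmetry and $\cS(\psi)\leq C$,
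\[
(N-1)\|\one_{12}D_1\psi\|^2\leq\|D_1\psi\|^2+N^2\|\one_{12}\one_{13}D_1\psi\|^2\leq C/N .
\]
Since $\nabla_1\zeta=D_1\psi-\sum_{j\geq3}(\nabla w)_{1j}p_1p_j\psi$, another use of \eqref{eq:ww} gives $\|\one_{12}\nabla_1\zeta\|\leq C/N$. The bound $\cS(\psi)\leq C$ also gives $\|V_{12}^{1/2}\zeta\|\leq C/N$. On the ball of radius $3R$, the operator $-\Delta+V^{\lambda_0}$ with Neumann boundary conditions is strictly positive. After scaling, this means that
\[
N^2\|\one_{12}\zeta\|^2\leq C\|\one_{12}\nabla_1\zeta\|^2+C\|V_{12}^{1/2}\zeta\|^2,
\]
and \eqref{eq:local} follows.

For the rest of the proof, norms and inner products are taken in $x_3,\dots,x_N$, at fixed $x_1,x_2$. Put $u=\zeta/f_{12}$ and $y=f_{12}\|u\|^2$. For $|x_1-x_2|<1/8$ we have $\fh f_{12}=0$ and $\fh\zeta=\fh\psi$. Therefore
\[
\fh y=2\langle u,\fh\psi\rangle-2f_{12}\|\nabla_{x_1,x_2}u\|^2\leq2f_{12}^{-1}\langle\psi,\fh\psi\rangle-2\langle\Xi,\fh\psi\rangle .
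\]
By \eqref{eq:two}, the first term on the right is at most $2\fe_2\varrho_2^2/f_{12}\leq C$. The second is bounded by $C+C\|K_{N-2}\Xi\|+2|\langle\Xi,\cW\psi\rangle|$. By Lemma \ref{lm:point} and symmetry, $\varrho_3\leq Cf_{13}$. Moreover, translation invariance gives $\|\Xi(x_3,\cdot)\|\leq1$ for every $x_3$. Hence $|\langle\Xi,\cW\psi\rangle|\leq CN\int V_Nf\leq C$. Integrating \eqref{eq:two} over $x_1,x_2$ gives
\[
K_{N-2}\Xi=\fe_2\Xi-\int(V_{12}+\cW)\psi\,dx_1dx_2,
\]
which has bounded norm by the same lemma. We conclude that $\fh y\leq C$. Multiplying by $\theta_{12}$ and integrating by parts, we obtain
\[
\int V_{12}\,y\leq CN^{-3}+2\int(\Delta\theta)_{12}\,y\leq CN^{-2}.
\]
The last bound follows from \eqref{eq:local}, because $|\Delta\theta|\leq CN^2$ and $f\geq1/2$ on the support of $\Delta\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ann}]
We derive two approximate linear equations for $\hp_k$ and $\rho_k\hp_0$, and then use the positivity of $K_{N-1}$. Note that $\widehat m(0)=\fg$ and $\widehat m(k)=\fg+O(k^2/N^2)$. Below, $\xi$ is any symmetric $H^1$ function of $x_2,\dots,x_N$. For every $k\in2\pi\bZ^3$, the eigenvalue equation gives
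\begin{equation}\label{eq:one}
\langle\xi,(K_{N-1}+k^2-\fe_1)\hp_k\rangle=-(N-1)\langle\ph_k\otimes\xi,V_{12}\psi\rangle .
\end{equation}

\medskip

{\it Step 1. The chemical potential.} We have
\begin{equation}\label{eq:step1}
|\fe_1-\fg|+\|K_{N-1}\hp_0\|\leq CN^{-1/2}.
\end{equation}

Insert $\psi=f_{12}\Xi+\zeta$ into \eqref{eq:one} with $k=0$. By \eqref{eq:contact} and $\|\hp_0-1\otimes\Xi\|\leq CN^{-1/2}$, we find
\[
\|(K_{N-1}+\fg-\fe_1)\hp_0\|\leq CN^{-1/2}.
\]
Since $K_{N-1}\geq0$, this implies $\fe_1\geq\fg-CN^{-1/2}$. For the opposite bound, let $\psi'$ be the ground state of $H_{N-1}$, and let $F=\prod_{j\geq2}f_{1j}$, defined for this argument with $\ell=N^{-1/3}$. Then $\|F\psi'\|^2\geq1-C\ell^2$. By Lemma \ref{lm:point} and \eqref{eq:scat},
\[
\fe_1\|F\psi'\|^2\leq\int\Big(|\nabla F|^2+\sum_{j\geq2}V_{1j}F^2\Big)|\psi'|^2\leq N\int\wt U+CN^2\|\nabla w\|_1^2\leq\fg+CN^{-2/3}.
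\]
This proves \eqref{eq:step1}.

\medskip

{\it Step 2. Interaction of a pair with the other particles.} Fix $k\neq0$. Let $\cH_k\subset L^2_s(\Lambda^2)$ be the subspace of total momentum $k$, and let $Q=q_1q_2$. For $G\in Q\cH_k\otimes L^2_s(\Lambda^{N-2})$, we have
\begin{equation}\label{eq:step2}
|\langle G,(\fe_2-\cW)\psi\rangle|\leq CN^{-1}\|(K_{N-2}+1)^{1/2}G\| .
\end{equation}

Normalize $\|(K_{N-2}+1)^{1/2}G\|=1$. By \eqref{eq:coer}, $\|G\|_\cN\leq C$ and $\|q_3G\|\leq CN^{-1/2}$. Lemma \ref{lm:count}(c), applied at fixed $x_1$, gives $|\langle G,\psi\rangle|=|\langle G,q_1\psi\rangle|\leq C/N$. By symmetry, it remains to bound
\[
N\langle G,V_{13}\psi\rangle=\langle G,m_{13}p_1p_3q_2\psi\rangle+N\langle G,V_{13}\zeta'\rangle,\qquad\zeta'=\psi-f_{13}p_1p_3\psi .
\]
We split $G=q_3G+p_3G$. Each part is $e^{ik\cdot x_1}$ times a function of $x_1-x_2,x_3,\dots,x_N$, so its $L^2$ norm in $x_2$ does not depend on $x_1$. In particular, $\|m_{13}^{1/2}q_3G\|^2=\fg\|q_3G\|^2\leq C/N$. By \eqref{eq:apriori} and \eqref{eq:contact}, $q_3G$ contributes $O(N^{-1})$ to both terms.

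The part $p_3G$ does not contribute to the first term, because $p_3m_{13}p_3=\fg p_3$ and $p_1G=0$. In the second term we fix $x_1,x_3$ and apply Lemma \ref{lm:count}(c) to the other variables. This is possible because $\zeta'$ is symmetric in these variables and $G=q_2G$. The resulting bound is
\[
CN^{1/2}\int V_{13}\|\zeta'(x_1,\cdot,x_3,\cdot)\|\,dx_1dx_3\leq CN^{1/2}\Big(\int V_Nf\Big)^{1/2}\Big(\int\frac{V_{13}}{f_{13}}|\zeta'|^2\Big)^{1/2}\leq\frac CN ,
\]
by Lemma \ref{lm:contact}.

\medskip

{\it Step 3. Scattering of a pair.} Let $s=(\ph_k(x_1)+\ph_k(x_2))/2$. For symmetric $\xi'\in H^1(\Lambda^{N-2})$, we have
\begin{equation}\label{eq:step3}
\big|N\langle s\otimes\xi',V_{12}\psi\rangle-2\fg\langle\xi',\hp_{k,0}\rangle\big|\leq CN^{-1}\|\xi'\|_K+Ck^2N^{-3/2}\|\xi'\| .
\end{equation}

The orthogonal complement of $Q\cH_k$ in $\cH_k$ is spanned by $s$, and $\|s\|^2=1/2$. On $Q\cH_k$ we have $\fh_Q:=Q\fh Q\geq k^2/2$. Define
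\[
\omega=\fh_Q^{-1}QV_{12}s,\qquad\phi=s-\omega,
\]
so that $Q\fh\phi=0$. We compare $\phi$ with $f_{12}s$. A direct computation gives $\fh(f_{12}s)=k^2s+r$, where
\[
r=U_{12}s-k^2w_{12}s+2(\nabla w)_{12}\cdot(\nabla_1-\nabla_2)s .
\]
Since $|(\nabla_1-\nabla_2)s|\leq k^2|x_1-x_2|$, we have $\|r\|\leq Ck^2/N$. With $\alpha=2\langle s,f_{12}s\rangle=1+O(N^{-1})$, the function $f_{12}s-\alpha\phi$ lies in $Q\cH_k$ and equals $\fh_Q^{-1}Qr$. Its norm is therefore $O(N^{-1})$, and $\langle s,V_{12}(f_{12}s-\alpha\phi)\rangle=\langle\omega,r\rangle$. Using $\|w\|_2\leq C/N$ and $2N\langle s,V_{12}f_{12}s\rangle=\widehat m(0)+\widehat m(k)$, we conclude that
\begin{equation}\label{eq:omega}
\|\omega\|\leq C/N,\qquad N\langle s,V_{12}\phi\rangle=\fg+O(k^2/N).
\end{equation}

The component of $\psi$ in $\cH_k\otimes L_s^2(\Lambda^{N-2})$ can be written as $2\phi\otimes\hp_{k,0}+\eta$, with $\eta=Q\eta$. By \eqref{eq:omega} and \eqref{eq:apriori}, the first summand produces the main term in \eqref{eq:step3}, up to $Ck^2N^{-3/2}\|\xi'\|$. By \eqref{eq:two}, the second satisfies
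\[
\langle G,(\fh_Q+K_{N-2})\eta\rangle=\langle G,(\fe_2-\cW)\psi\rangle+2\langle G,\omega\otimes K_{N-2}\hp_{k,0}\rangle
\]
for all $G$ as in Step 2. Choose $G=\fh_Q(\fh_Q+K_{N-2})^{-1}(\omega\otimes\xi')$. The left side then equals $\langle s\otimes\xi',V_{12}\eta\rangle$. Since $\fh_Q$ and $K_{N-2}$ commute and are non-negative,
\[
\|(K_{N-2}+1)^{1/2}G\|\leq\|\omega\|\|\xi'\|_K\leq CN^{-1}\|\xi'\|_K .
\]
Also, $\|\hp_{k,0}\|_K\leq C$ by \eqref{eq:remove}. Thus \eqref{eq:step2} and \eqref{eq:omega} bound the right side by $CN^{-2}\|\xi'\|_K$, which proves \eqref{eq:step3}.

\medskip

{\it Step 4. Equation for $\hp_k$.} Set $\beta_k=\rho_k\hp_0$. We have
\begin{equation}\label{eq:step4}
\big|\langle\xi,(K_{N-1}+k^2)\hp_k+\fg\beta_k\rangle\big|\leq CN^{-1}\|\xi\|_K+Ck^2N^{-3/2}\|\xi\| .
\end{equation}

Write $p_2\xi=1\otimes\xi'$. By \eqref{eq:remove} and \eqref{eq:coer}, $\|\xi'\|_K\leq C\|\xi\|_K$ and $\|q_2\xi\|\leq CN^{-1/2}\|\xi\|_K$. By symmetry, $\langle\xi,\beta_k\rangle=\langle\xi,e^{-ik\cdot x_2}\hp_0\rangle$. Inserting $1=p_2+q_2$ and using \eqref{eq:apriori}, we find
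\begin{equation}\label{eq:conv}
\begin{split}
\langle\xi',\hp_{k,0}\rangle&=\langle\xi,\hp_k\rangle+O(N^{-1}\|\xi\|_K),\\
\langle\xi,\beta_k\rangle&=\langle\xi,\ph_{-k}\otimes\Xi\rangle+\langle\xi,\hp_k\rangle+O(N^{-1}\|\xi\|_K).
\end{split}
\end{equation}
On the right side of \eqref{eq:one}, the contribution of $p_2\xi$ is given by Step 3. For $q_2\xi$, \eqref{eq:contact} yields
\[
N\langle\ph_k\otimes q_2\xi,V_{12}\psi\rangle=\widehat m(k)\langle\xi,\ph_{-k}\otimes\Xi\rangle+O(N^{-1}\|\xi\|_K).
\]
By \eqref{eq:conv}, the right side of \eqref{eq:one} therefore equals $-\fg\langle\xi,\hp_k+\beta_k\rangle$, up to the error in \eqref{eq:step4}. Finally, $|\fe_1-\fg|\,\|\hp_k\|\leq C/N$ by Step 1.

\medskip

{\it Step 5. Equation for $\beta_k$.} We have
\begin{equation}\label{eq:step5}
\big|\langle\xi,(K_{N-1}-k^2)\beta_k+2k^2\hp_k\rangle\big|\leq Ck^2N^{-1}\|\xi\|_K .
\end{equation}

Since $\rho_k$ commutes with the interaction,
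\[
\langle\xi,(K_{N-1}-k^2)\beta_k\rangle=\langle\overline{\rho_k}\xi,K_{N-1}\hp_0\rangle+2ik\cdot\langle\xi,e^{-ik\cdot x_2}\nabla_2\hp_0\rangle .
\]
Lemma \ref{lm:count}(b), applied to $e^{ik\cdot(x_2-x_3)}$, gives $\|\overline{\rho_k}\xi\|\leq CN^{-1/2}\|\xi\|_\cN$. By Step 1, the first term on the right is $O(N^{-1}\|\xi\|_K)$. In the second term, $p_2\xi$ contributes $-2k^2\langle\xi',\hp_{k,0}\rangle$, to which we apply \eqref{eq:conv}. For $q_2\xi$ we use the operator $D_2$ from \eqref{eq:S}, for the particles $2,\dots,N$, and write
\[
\langle q_2\xi,e^{-ik\cdot x_2}\nabla_2\hp_0\rangle=\langle q_2\xi,e^{-ik\cdot x_2}D_2\hp_0\rangle-(N-2)\langle\xi,q_2e^{-ik\cdot x_2}(\nabla w)_{23}p_2p_3\hp_0\rangle .
\]
The first term is $O(N^{-1}\|\xi\|_K)$, because $\cS(\hp_0)\leq C\|\hp_0\|_K^2\leq C$. In the second, we may insert $q_3$ next to $q_2$, because $\int\nabla w=0$. We may then symmetrize in $x_2,x_3$. This replaces $e^{-ik\cdot x_2}(\nabla w)_{23}$ by
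\[
\tfrac12\big(e^{-ik\cdot x_2}-e^{-ik\cdot x_3}\big)(\nabla w)_{23},
\]
whose $L^2$ norm is at most $C|k|/N$ by \eqref{eq:scat}. By Lemma \ref{lm:count}(a), the second term is $O(|k|N^{-1}\|\xi\|_K)$. This proves \eqref{eq:step5}.

\medskip

{\it Step 6. Proof of \eqref{eq:ann} for bounded potentials.} Let $B=\hp_k+c_k\beta_k$. Add $c_k$ times the expression in \eqref{eq:step5} to the one in \eqref{eq:step4}. Since $\fg=2k^2c_k(1+c_k)$, the result is
\[
\big|\big\langle\xi,\big(K_{N-1}+k^2(1+2c_k)\big)B\big\rangle\big|\leq CN^{-1}\|\xi\|_K+Ck^2N^{-3/2}\|\xi\| .
\]
Taking $\xi=B$ and using $K_{N-1}\geq0$, we get
\[
|k|\,\|B\|\leq\|(K_{N-1}+k^2)^{1/2}B\|\leq CN^{-1}+C|k|N^{-3/2}.
\]
Hence $\|B\|\leq C/N$, uniformly in $k$.

\medskip

{\it Step 7. General potentials.} Fix $N$ and let $\lambda\to\infty$. The ground states for $V^\lambda$ are bounded in $H^1$, so a subsequence converges weakly in $H^1$ and strongly in $L^2$. By lower semicontinuity and monotone convergence, the limit is a ground state for $V$, and the energies converge. The limit is translation invariant. It inherits $\|\psi\|_\cN\leq C$ and, since $\fa(V^\lambda)\to\fa(V)$, also \eqref{eq:ann}.

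It remains to prove uniqueness. Let $\Omega_r\subset\Lambda^N$ be the set of configurations in which all distances exceed $r/N$. Given two configurations in $\Omega_{2R}$, there is, by a volume count, a third whose points have distance greater than $2R/N$ from all points of the first two. Each of the two can be joined to the third within $\Omega_R$ by moving one particle at a time, because the complement of finitely many disjoint closed balls in $\Lambda$ is connected. Thus $\Omega_{2R}$ lies in a single connected component of $\Omega_R$.

The semigroups of the truncated Hamiltonians decrease to that of $H_N$, by monotone convergence of forms \cite{S}. Hence \eqref{eq:FK} holds for every normalized non-negative ground state. Such a state has mass at most $C/N$ outside $\Omega_{2R}$, and it is superharmonic on $\Omega_R$. It is therefore strictly positive on $\Omega_{2R}$. If the ground state were degenerate, there would be a real ground state with integral zero. Its positive and negative parts would both be ground states, and both would be strictly positive on $\Omega_{2R}$, which is impossible.
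\end{proof}

\section{Proof of Theorem \ref{thm:main}}

From now on we use only Proposition \ref{prop:ann}. We write $\bE$ and $\bP$ for expectations and probabilities in $\psi$, and $c$ for the Fourier multiplier with symbol $c_k$. It commutes with complex conjugation. Since $(c_k)\in\ell^2(\Lambda_+^*)$, we have $\sum_k|\widehat{cu}(k)|\leq C\|u\|$. The vectors $\hp_k$ have distinct total momenta, and so they are mutually orthogonal. The same is true for the vectors in \eqref{eq:ann}.

\begin{lemma}\label{lm:L}
For $u\perp\ph_0$, let $L=|\ph_0\rangle\langle(1+c)u|+|c\bar u\rangle\langle\ph_0|$. For all $\xi\in L^2_s(\Lambda^N)$,
\[
|\langle\xi,L^{(1)}\psi\rangle|\leq CN^{-1}\|u\|\,\|\xi\|_\cN .
\]
\end{lemma}

\begin{proof}
Multiply the vectors in \eqref{eq:ann} by $\overline{\widehat u(k)}$, sum over $k$, and take the inner product with $\int\xi\,dx_1$. Orthogonality and symmetry give
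\[
\big|\langle\xi,(|\ph_0\rangle\langle u|)^{(1)}\psi\rangle+\langle\xi,p_1(c\bar u)(x_2)\psi\rangle\big|\leq CN^{-1}\|u\|\|\xi\| .
\]
We can drop $p_1$ at the cost $\|c\bar u\|_\infty\|q_1\xi\|\|q_1\psi\|\leq CN^{-1}\|u\|\|\xi\|_\cN$, and then replace $x_2$ by $x_1$. As a multiplication operator, $c\bar u=|c\bar u\rangle\langle\ph_0|+|\ph_0\rangle\langle cu|+q(c\bar u)q$. The last term can be dropped at the same cost.
\end{proof}

The next lemma is an approximate form of Stein's identity. For $O$ as in Theorem \ref{thm:main}(i), with $\sigma=0$ now allowed, put
\[
b=\sup_k\|O\ph_k\|,\qquad\delta=\frac{\langle\ph_0,|O|^3\ph_0\rangle+b}{\sqrt N},\qquad\cO'=\cO-\frac{O^{(1)}}{\sqrt N}.
\]
The operators $\cO,\cO',O^{(1)}$ commute, and $\cO'$ does not act on the first particle.

\begin{lemma}\label{lm:stein}
Assume that $\sigma\leq1$ and $\delta\leq1$. There is a positive measure $\tau$ on $\bR$, with $\tau(\bR)\leq C$ and $\int|t|\,d\tau\leq C\delta$, such that
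\begin{equation}\label{eq:stein}
\big|\bE[\cO F(\cO)]-\sigma^2\,\bE F'(\cO)\big|\leq C\delta\big(\|F\|_\infty+\|F'\|_\infty\big)+\int\bE|F'(\cO'+t)-F'(\cO')|\,d\tau(t)
\end{equation}
whenever $F$ is a bounded primitive of a bounded real Borel function $F'$. The same bound holds with $\bE F'(\cO')$ in place of $\bE F'(\cO)$.
\end{lemma}

\begin{proof}
Assume $|F|,|F'|\leq1$, and let $h=O\ph_0$. Then $\|h\|\leq\min(C,b)$. By the orthogonality of the $\hp_k$, the vector $\psi$ lies in the domain of $O^{(1)}$, and
\begin{equation}\label{eq:Oq}
\|O^{(1)}q_1\psi\|\leq b\|q_1\psi\|\leq C\delta,\qquad\|O^{(1)}\psi\|\leq C .
\end{equation}
Define $\xi=F(\cO)\psi$ and
\[
T=\sqrt N\big(F(\cO)-F(\cO')\big)=O^{(1)}\int_0^1F'\big(\cO'+sO^{(1)}/\sqrt N\big)\,ds .
\]
Since $q_1$ commutes with $F(\cO')$, we have $\sqrt N\|q_1\xi\|\leq\sqrt N\|q_1\psi\|+\|T\psi\|\leq C$. Thus $\|\xi\|_\cN\leq C$.

Next, set
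\[
u=2e^{2\mu}\Re h+2i\Im h,\qquad\kappa=e^{2\mu}\Re h+ie^{-2\mu}\Im h .
\]
From $1+2c=e^{-2\mu}$, we obtain $h=\kappa+c\bar u=(1+c)u-\kappa$. Moreover, $\Re\langle h,\kappa\rangle=\sigma^2$ by \eqref{eq:nu}. With $L$ as in Lemma \ref{lm:L}, we have the decomposition
\[
O=J+L+qOq,\qquad J=|\kappa\rangle\langle\ph_0|-|\ph_0\rangle\langle\kappa| .
\]
Insert it into the real number $\bE[\cO F(\cO)]=\sqrt N\langle\xi,O^{(1)}\psi\rangle$. By Lemma \ref{lm:L} and \eqref{eq:Oq}, the terms $L$ and $qOq$ contribute $O(\delta)$. The operator $F(\cO')J^{(1)}$ is skew-adjoint, so its expectation has no real part. Hence
\[
\bE[\cO F(\cO)]=\Re\langle T\psi,J^{(1)}\psi\rangle+O(\delta)=\Re\big\langle T(\ph_0\otimes\hp_0),\kappa\otimes\hp_0\big\rangle+O(\delta),
\]
where we used $\|Tq_1\psi\|+\|J^{(1)}q_1\psi\|\leq C\delta$.

Consider the signed measure $\pi(\cdot)=\Re\langle\ph_0,\one(O\in\cdot)\kappa\rangle$. Let $\tau_1$ be the image of $ds\otimes y\,\pi(dy)$, on $[0,1]\times\bR$, under $(s,y)\mapsto sy/\sqrt N$. Then $\tau_1(\bR)=\sigma^2$ and $|\tau_1|(\bR)\leq C\|h\|^2$. Since $\kappa=O\ph_0-c\bar u$ and $\|Oc\bar u\|\leq b\sum_k|\widehat{c\bar u}(k)|\leq Cb$, we also have
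\[
\int|t|\,d|\tau_1|\leq N^{-1/2}\big(\langle\ph_0,|O|^3\ph_0\rangle+\|h\|\|Oc\bar u\|\big)\leq C\delta .
\]
The main term above equals $\int\langle\hp_0,F'(\cO'+t)\hp_0\rangle\,d\tau_1(t)$. Its integrand differs from $\bE F'(\cO'+t)$ by at most $\|q_1\psi\|^2\leq C/N$. Therefore
\[
\bE[\cO F(\cO)]=\int\bE F'(\cO'+t)\,d\tau_1(t)+O(\delta).
\]
Let $\tau_0$ be the law of $O/\sqrt N$ in $\ph_0$, so that $\int|t|\,d\tau_0\leq\delta$. Replacing $\psi$ by $\ph_0\otimes\hp_0$ in the same way, we get
\[
\sigma^2\,\bE F'(\cO)=\sigma^2\int\bE F'(\cO'+t)\,d\tau_0(t)+O(\delta).
\]
Comparing both expressions with $\sigma^2\,\bE F'(\cO')$ proves the lemma, with $\tau=|\tau_1|+\tau_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniqueness is part of Proposition \ref{prop:ann}. For (i), we rescale $O$ so that $\sigma=1$. We must then bound the left side of \eqref{eq:BE} by $C\delta$, and we may assume $\delta\leq1$.

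\medskip

{\it Step 1. Probability of short intervals.} For all $x\in\bR$ and $t\geq0$,
\begin{equation}\label{eq:anti}
\bE|\cO'|\leq C,\qquad\bP(|\cO'-x|\leq t)\leq C(t+\delta).
\end{equation}

Lemma \ref{lm:stein} with $F(y)=\max(-1,\min(1,y))$ gives $\bE|\cO|\leq C$. Then \eqref{eq:Oq} gives $\bE|\cO'|\leq C$. For $r>0$, let $\Gamma=\sup_x\bP(|\cO'-x|\leq r/2)$. Take $F'(y)=(1-|y-x|/r)_+$ with $F(x)=0$. Then $|F|\leq r$ and $\bE|F'(\cO'+t)-F'(\cO')|\leq4\Gamma|t|/r$. By the second version of \eqref{eq:stein},
\[
\tfrac12\,\bP(|\cO'-x|\leq r/2)\leq\bE F'(\cO')\leq C_1\big(r+\delta+\Gamma\delta/r\big).
\]
Choosing $r=4C_1\delta$ and taking the supremum over $x$, we obtain $\Gamma\leq C\delta$. Covering by intervals of length $r$ gives \eqref{eq:anti}.

\medskip

{\it Step 2. Proof of (i).} Let $F$ be the bounded solution of Stein's equation
\[
F'(y)-yF(y)=\one(y\leq x)-\Phi(x).
\]
It satisfies $|F|,|F'|\leq1$; see \cite[Lemma 2.3]{CGS}. The equation then shows that
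\[
|F'(y+t)-F'(y)|\leq|t|(1+|y|)+\one(|y-x|\leq|t|).
\]
By \eqref{eq:anti}, the right side of \eqref{eq:stein} is at most $C\delta$. Its left side equals $|\bP(\cO\leq x)-\Phi(x)|$.

\medskip

{\it Step 3. Proof of (ii) for $d=1$.} For centred bounded $O$, we have
\begin{equation}\label{eq:char}
\big|\bE e^{is\cO}-e^{-s^2\sigma^2/2}\big|\leq CN^{-1/2}\big(|s|\|O\|+|s|^3\|O\|^3\big).
\end{equation}

By scaling, we may take $\|O\|$ equal to a fixed small constant, so that $\sigma\leq1$ and $\delta\leq N^{-1/2}$. Lemma \ref{lm:stein}, applied to $\cos(sy)$ and $\sin(sy)$, gives
\[
\Big|\frac d{ds}\bE e^{is\cO}+\sigma^2s\,\bE e^{is\cO}\Big|\leq CN^{-1/2}(1+s^2).
\]
Integration yields \eqref{eq:char}.

\medskip

{\it Step 4. Proof of (ii) for general $d$.} The map $O\mapsto\nu_O$ is real linear, and by \eqref{eq:nu} we have $\Im\langle\nu_{O_i},\nu_{O_j}\rangle=\Im\langle O_i\ph_0,O_j\ph_0\rangle$. With $A_0=\sum_js_jO_j$, it follows that
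\begin{equation}\label{eq:Sig}
\sum_{i,j}\Sigma_{ij}s_is_j=\|\nu_{A_0}\|^2+\sum_{i<j}s_is_j\langle\ph_0,[O_i,O_j]\ph_0\rangle .
\end{equation}
The last sum is purely imaginary. Thus the left side of \eqref{eq:multi} is at most $2$, and we may assume $z\leq\sqrt N/4$. Taking the logarithm by its power series, we write $e^{is_1O_1/\sqrt N}\cdots e^{is_dO_d/\sqrt N}=e^{iA/\sqrt N}$, where $A$ is self-adjoint and
\[
\Big\|A-A_0-\frac i{2\sqrt N}\sum_{j<l}s_js_l[O_j,O_l]\Big\|\leq\frac{Cz^3}N .
\]
The product in \eqref{eq:multi} is the $N$-th tensor power of this unitary. Let $\alpha=\langle\ph_0,A\ph_0\rangle$. By \eqref{eq:char}, applied to $A-\alpha$, the expectation of the product is
\[
\exp\Big(i\sqrt N\alpha-\tfrac12\|\nu_{A-\alpha}\|^2\Big)+O\Big(\frac{z+z^3}{\sqrt N}\Big).
\]
By \eqref{eq:Sig}, the exponent differs from $-\frac12\sum_{i,j}\Sigma_{ij}s_is_j$ by at most $Cz^3/\sqrt N$. Both have non-positive real part, and \eqref{eq:multi} follows.
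\end{proof}

\appendix

\section{Optimality of the Rate}\label{app}

Let $O$ be multiplication by $\one_\Omega-|\Omega|$, where $\Omega\subset\Lambda$ and $0<|\Omega|<1$. Then $\cO$ takes values in a translate of $N^{-1/2}\bZ$. Its distribution function is therefore constant on an open interval of length $N^{-1/2}$ whose closure contains the origin. If $\sigma\sqrt N\geq1$, the function $\Phi(\cdot/\sigma)$ increases by at least $1/(C\sigma\sqrt N)$ on this interval. Since $\|O\|\leq1$ and $\|O\|_3^3\leq C\sigma^2$, both bounds in \eqref{eq:cor} are attained up to a constant, including their dependence on $\sigma$.

Smooth test functions do not give a better rate, even when the limit is non-degenerate. Let $v,v'\perp\ph_0$ be real and orthonormal, and set $P=|v'\rangle\langle v'|$ and $\cM=\sum_jP^{(j)}\leq\cN_+$. We claim that
\begin{equation}\label{eq:occ}
\liminf_{N\to\infty}\bP(\cM\geq1)>0 .
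\end{equation}
Otherwise, $\psi-(1-P)^{\otimes N}\psi\to0$ along a subsequence. For $A=|v'\rangle\langle\ph_0|+|\ph_0\rangle\langle v'|$, we have
\[
(1-P)e^{iA/\sqrt N}(1-P)=\cos(N^{-1/2})\,p+q-P .
\]
Since $\bE\,\cN_+\leq C$, along this subsequence
\[
\big\langle\psi,(e^{iA/\sqrt N})^{\otimes N}\psi\big\rangle=\bE\big[\cos(N^{-1/2})^{N-\cN_+}\big]+o(1)\to e^{-1/2}.
\]
This contradicts \eqref{eq:char}, because $\|\nu_A\|=\|e^\mu v'\|<1$.

Now let $O=|v\rangle\langle\ph_0|+|\ph_0\rangle\langle v|$. The observables $O$ and $O+P$ have the same non-degenerate Gaussian limit. Their fluctuation operators are $\cO$ and $\cO+\cM/\sqrt N$, and $\cO$ commutes with $\cM$. By \eqref{eq:occ} and Theorem \ref{thm:main}, there are $r,\alpha>0$ such that $\bP(\cM\geq1,\,|\cO|\leq r)\geq\alpha$ for large $N$. Given $\eta>0$, choose a real $g\in C_c^\infty(\bR)$ with $g'\geq1$ on $[-r,r+1]$ and $g'\geq-\eta$ everywhere. For $\eta$ small enough, independent of $N$,
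\[
\bE\,g(\cO+\cM/\sqrt N)-\bE\,g(\cO)\geq\frac{\alpha-\eta\,\bE\cM}{\sqrt N}\geq\frac\alpha{2\sqrt N}.
\]
Hence, for every large $N$, the left side of \eqref{eq:test} is at least $\alpha/(4\sqrt N)$ for one of the two observables.

\end{document}
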